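\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The noncommutative Kubo formula on a finite torus:\\ Exponential convergence down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-volume version of the noncommutative Kubo formula was introduced by Prodan in Ref.~\cite{Prodan}. It was shown there to converge exponentially fast, with a rate that vanishes linearly with the temperature. For the same formula and the same disordered lattice model, the present work proves exponential convergence with a rate and a prefactor that are independent of the temperature, the Fermi energy and the magnetic field. Zero temperature is included. The result holds in every dimension, for every finite relaxation time and for every non-zero disorder strength, and it is false without disorder. Neither a spectral gap nor a mobility gap is assumed. The proof shows that averaging over a shell of random sites suppresses the influence of the boundary exponentially in the thickness of the shell, at all energies.
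\end{abstract}

\section{Introduction}

The aim of this work is to remove the temperature from the error bounds on the finite-volume noncommutative Kubo formula. We show that any amount of uniformly distributed on-site disorder is enough to make the convergence exponentially fast.

The noncommutative Kubo formula \cite{BES,SBB} gives the conductivity tensor $\sigma_{jk}$ of an aperiodic solid directly in infinite volume. Prodan \cite{Prodan} constructed an approximation $\tilde\sigma_{jk}(N)$ on a discrete torus of side $2N+1$. For the Anderson model in a uniform magnetic field in dimension $d$, he proved that
\begin{equation}\label{Old}
|\sigma_{jk}-\tilde\sigma_{jk}(N)|\le Ce^{-\xi N/2}\qquad\text{if}\qquad 2d\sinh\xi<\min\{1/2\tau,\ \pi T\}.
\end{equation}
Here $\tau$ is the relaxation time, $T$ is the temperature and Boltzmann's constant is set to one. The estimate is useful only for $N\gg 1/T$, and it says nothing at $T=0$. Our main result, Theorem~\ref{Main}, provides for every disorder strength $W>0$ a constant $\kappa_0=\kappa_0(d,W)>0$ such that
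\begin{equation}\label{New}
\sup_{T\ge0}\ \sup_{E_F\in\R}|\sigma_{jk}-\tilde\sigma_{jk}(N)|\le Ce^{-\xi N/2}\qquad\text{if}\qquad 2\sinh\xi<\min\{1/2\tau,\ \kappa_0\}.
\end{equation}

The later error bounds known to us need either a positive temperature or an insulator. Prodan's monograph \cite{Book} covers a much wider class of models. It proves convergence faster than any power for smooth functions of the Hamiltonian, and it treats discontinuous functions when the jumps lie in a mobility gap. Etter, Massatt, Luskin and Ortner \cite{EMLO} obtain exponential convergence for incommensurate bilayers, again with a rate proportional to $\min\{1/\tau,T\}$. The exponential rates for periodic metals \cite{CEGLL} depend likewise on the smearing of the Fermi function. Even for the integrated density of states, the general bounds that are uniform in energy are of order $1/N$ \cite{KSSV}. In contrast, Eq.~\eqref{New} applies at the transitions between Hall plateaus. It also applies at weak disorder in $d\ge3$, where absolutely continuous spectrum has recently been reported \cite{OAI}.

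The physical reason to expect Eq.~\eqref{New} is old. Dingle \cite{Dingle} observed that impurities damp quantum oscillations like an additional temperature, and perturbation theory predicts a similar damping of averaged persistent currents \cite{CRG}. For Cauchy disorder, averaging amounts exactly to an imaginary shift of the energy \cite{Lloyd}. For other analytic distributions, Constantinescu, Fr\"ohlich and Spencer \cite{CFS} moved the disorder integrals into the complex plane and controlled the averaged resolvent by an expansion valid at strong disorder or extreme energies; see also Refs.~\cite{BH,KKN}. We borrow this contour deformation. It makes the potential absorbing, but it also replaces the probability measure by a complex measure whose total variation grows exponentially with the volume.

Our strategy is to control the sign of the imaginary part of the deformed average, which avoids estimating this total variation. This is done in two rounds. First, we consider one large block, seen from its boundary. We show that the sign survives a small deformation in the amplifying direction in the core of the block, provided a still smaller absorption is added throughout. Second, we combine several shifted tilings so that this extra absorption cancels. The averaged resolvent is then a bounded analytic function of the deformation parameter, on a disc whose radius does not depend on the volume. On the absorbing side of the disc the boundary has an exponentially small influence, and subharmonicity carries this estimate to the center.

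The paper is organized as follows. Section~2 fixes the model and the two Kubo formulas. Section~3 treats absorbing potentials. Sections~4 and~5 contain the two rounds, and Section~6 derives the error bounds. Section~7 summarizes the results and their limitations.

\section{The lattice model and its Kubo formulas}

We work with the operator representations of the algebras of Ref.~\cite{Prodan}. We write $|x|$ for the maximum norm, $\Lambda_N=\{x\in\Z^d:|x|\le N\}$, and $\chi_A$ for the characteristic function of a set $A$. A bond is a pair of nearest neighbors. Throughout, $N\ge2$ and $M=\lfloor N/2\rfloor$.

\subsection{\underline{The Hamiltonians}}

On $\ell^2(\Z^d)$, let
\[
H=K+\sum_x v_x|x\rangle\langle x|,
\]
where $\langle x|K|y\rangle=e^{i\pi\,y\cdot F\cdot x}$ on bonds and is zero otherwise. The real antisymmetric matrix $F$ describes the magnetic field. The $v_x$ are independent and uniformly distributed in $[-W/2,W/2]$, and $\E$ denotes their average. Except in Proposition~\ref{Clean}, $W>0$.

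If the entries of $F$ are integer multiples of $2/(2N+1)$, the same formula with bonds taken modulo $2N+1$ defines the torus Hamiltonian $\tilde H$ on $\ell^2(\Lambda_N)$. We assume this quantization, as in Ref.~\cite{Prodan}, and we use the same $v_x$, $x\in\Lambda_N$, in both operators. The functional $\mathcal T(f)=\E\langle0|f|0\rangle$ is a trace on the covariant operators, and so is its analogue $\tilde{\mathcal T}$ on the torus.

Let $G=(H-z)^{-1}$, $\tilde G=(\tilde H-z)^{-1}$ and $\eta=\im z$. We also use these symbols for bounded complex potentials with $\im v_x\le0$. For $\eta>0$, both resolvents then have norm at most $1/\eta$ and non-negative imaginary part. The operator $\tilde H\chi_{\Lambda_N}-\chi_{\Lambda_N}H$ has norm at most $4d$ and annihilates $\ell^2(\Lambda_{N-1})$. Hence, for $a\in\ell^2(\Lambda_M)$,
\begin{equation}\label{Geom}
\|\chi_{\Lambda_N}Ga-\tilde Ga\|\le4d\,\|\tilde G\|\,\|\chi_{\{|x|\ge N\}}Ga\|.
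\end{equation}

We need the spectral averaging identity \cite[Ch.~11]{Simon}. For a bounded self-adjoint $A$, a unit vector $\phi$ and a Borel function $f\ge0$, it states that $\int_\R\langle\phi|f(A+v|\phi\rangle\langle\phi|)|\phi\rangle\,dv=\int_\R f$. Applied to $v_0$, it gives
\begin{equation}\label{Wegner}
\E\,\|f(H)|0\rangle\|^2\le W^{-1}\|f\|_{L^2(\R)}^2,
\end{equation}
and the same bound holds for $\tilde H$.

\subsection{\underline{The exact and the approximate Kubo formulas}}

The derivation $\partial_j$ multiplies the matrix element $\langle x|f|y\rangle$ by $i(y_j-x_j)$. The approximate derivation $\tilde\partial_j$ multiplies it by $i\mathfrak x(y_j-x_j)$. As in Ref.~\cite{Prodan}, $\mathfrak x$ is any real $(2N+1)$-periodic function with $\mathfrak x(n)=n$ for $|n|<N/\sqrt2$ and $|\mathfrak x(n)|\le|n|$ for $|n|\le N$. With $\mathcal L_H=i[H,\cdot\,]$ and $\Phi(E)=(1+e^{(E-E_F)/T})^{-1}$, the two formulas in the relaxation time approximation are
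\begin{equation}\label{Kubo}
\begin{split}
\sigma_{jk}&=-\mathcal T\big((\partial_jH)\,(1/\tau+\mathcal L_H)^{-1}\partial_k\Phi(H)\big),\\
\tilde\sigma_{jk}(N)&=-\tilde{\mathcal T}\big((\tilde\partial_j\tilde H)\,(1/\tau+\mathcal L_{\tilde H})^{-1}\tilde\partial_k\Phi(\tilde H)\big).
\end{split}
\end{equation}

It is useful to move all the operations away from $\Phi$. Define
\begin{equation}\label{bDef}
b=\int_0^\infty e^{-s/\tau}e^{isH}(\partial_jH)e^{-isH}|0\rangle\,ds,
\end{equation}
and define $\tilde b$ in the same way on the torus. Let $X_k$ and $\tilde X_k$ be the multiplications by $x_k$ and by $-\mathfrak x(-x_k)$. Writing the inverses in Eq.~\eqref{Kubo} as Laplace transforms and using the cyclicity of the traces, we obtain
\begin{equation}\label{Vector}
\sigma_{jk}=i\,\E\langle X_kb|\Phi(H)|0\rangle,\qquad
\tilde\sigma_{jk}(N)=i\,\E\langle\tilde X_k\tilde b|\Phi(\tilde H)|0\rangle.
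\end{equation}
The norm of $X_kb$ is bounded uniformly in the disorder (Lemma~\ref{bLoc}). At $T=0$ we therefore use Eq.~\eqref{Vector} with $\Phi=\chi_{(-\infty,E_F]}$. By Eq.~\eqref{Wegner}, this is the limit of Eq.~\eqref{Kubo} as $T\to0$, for every $E_F$.

\section{Absorbing potentials: Exponential attenuation}

The absorption produced by our deformation is very weak at sites whose potential is close to $\pm W/2$. The two lemmas of this section show that such sites are harmless. The first is an estimate of Combes--Thomas type \cite{CT} in a percolation metric. The second is the usual path counting of first passage percolation \cite{Kesten}, with a weight included.

\begin{lemma}\label{Flux}
Let $\Lambda\subset\Z^d$. Let $D$ be the restriction of $K$ to $\Lambda$ plus a bounded diagonal operator with imaginary parts $-\gamma_x\le0$. Suppose that some sites, all with $\gamma_x\ge\gamma_*>0$, are declared good, and call a bond good if both its ends are. Let $A,A'\subset\Lambda$ be such that every path in $\Lambda$ from $A$ to $A'$ contains at least $n$ good bonds. If $\psi\in\ell^2(\Lambda)$ and either $D\psi$ or $D^*\psi$ vanishes outside $A'$, then
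\[
\sum_{x\in A}\gamma_x|\psi(x)|^2\le(1+\gamma_*/d)^{-\lfloor n/2\rfloor}\sum_{x\in\Lambda}\gamma_x|\psi(x)|^2.
\]
\end{lemma}

\begin{proof}
Let $A_k$ be the set of sites that can be reached from $A$ using at most $k$ good bonds, and put $I_k=\sum_{x\in A_k}\gamma_x|\psi(x)|^2$. For $1\le k\le n-1$, the set $A_k$ misses $A'$. The imaginary part of $\langle\chi_{A_k}\psi|D\psi\rangle=0$, or of the same identity for $D^*$, gives
\[
I_k\le\sum|\psi(x)||\psi(y)|,
\]
where the sum runs over the bonds of $\Lambda$ with $x\in A_k$ and $y\notin A_k$. Each such bond is good and has both ends in $A_{k+1}\setminus A_{k-1}$. A site belongs to at most $2d$ bonds, so
\[
I_{k-1}\le I_k\le(d/\gamma_*)(I_{k+1}-I_{k-1}).
\]
Thus $I_{k-1}\le(1+\gamma_*/d)^{-1}I_{k+1}$. Iterate over odd $k$.
\end{proof}

We parametrize the disorder by
\[
v_x=\nu(\theta_x),\qquad\nu(\theta)=\tfrac W2\tanh\theta.
\]
The $\theta_x$ are then independent, with density $p(\theta)=1/(2\cosh^2\theta)$. Fix $\Theta>0$ by $\cosh\Theta=(8d)^2$.

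\begin{lemma}\label{Paths}
Let $\Lambda$ be finite, and call $x\in\Lambda$ good if $|\theta_x|\le\Theta$. Let $\mathcal E_n$ be the event that some self-avoiding path of $n$ bonds in $\Lambda$ has fewer than $n/2$ good bonds. Suppose that $u\ge0$ is a bounded measurable function on $\R^\Lambda$ such that $u(\theta+\Theta e)\le L\,u(\theta)$ for all $\theta$ and all $e\in\{-1,0,1\}^\Lambda$. Then
\[
\E[u\,\chi_{\mathcal E_n}]\le2L\,|\Lambda|\,2^{-n}\,\E[u].
\]
\end{lemma}

\begin{proof}
Fix $Y\subset\Lambda$ and signs $e_x=\pm1$ on $Y$, with $e_x=0$ elsewhere. The translation by $\Theta e$ maps the region $\{e_x\theta_x>0\text{ on }Y\}$ onto $\{e_x\theta_x>\Theta\text{ on }Y\}$. Also, $p(\theta+\Theta)\le p(\theta)/\cosh^2\Theta$ for $\theta\ge0$. The first regions are disjoint for different signs, so summation over the signs gives
\[
\E\big[u\,\chi_{\{\text{no site of $Y$ is good}\}}\big]\le L\,(8d)^{-4|Y|}\,\E[u].
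\]
A path as in $\mathcal E_n$ has more than $n/4$ sites that are not good. There are at most $|\Lambda|(2d)^n$ paths, and each has $2^{n+1}$ subsets of sites. The union bound gives the statement.
\end{proof}

\section{Complex disorder: First round}

\subsection{\underline{The deformed averages}}

For real $\theta$ and $|\phi|<\pi/2$,
\begin{equation}\label{Cosh}
\cos\phi\,\cosh\theta\le|\cosh(\theta+i\phi)|\le\cosh\theta,\qquad
\im\nu(\theta+i\phi)=\tfrac12\sin(2\phi)\,|\nu'(\theta+i\phi)|.
\end{equation}
Since $e^2/\cos^21<26$, it follows that, for complex $|t|\le1$,
\begin{equation}\label{pBound}
|p(\theta-t)|\le26\,p(\theta),\qquad|p(\theta-t)-p(\theta)|\le27\,|t|\,p(\theta).
\end{equation}
The second bound follows from the first by the Schwarz lemma.

Let $g$ be a bounded measurable function of finitely many $v_x$. For complex $t=(t_x)$ with $|\im t_x|<\pi/2$, define
\[
\E_t\,g=\int g\big(\nu(\theta)\big)\prod_xp(\theta_x-t_x)\,d\theta_x.
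\]
This is holomorphic in $t$. For real $t$ it is an average with respect to a probability measure. Suppose that $g$ is holomorphic near the set $\{\im v_x\le0\text{ for all }x\}$. Shifting the contours then gives
\begin{equation}\label{Shift}
\E_t\,g=\E\,g\big(\nu(\theta+t)\big)\qquad\text{if }-\pi/2<\im t_x\le0\text{ for all }x.
\end{equation}
By Eq.~\eqref{Cosh}, the potential on the right is absorbing. We shall have to work also with $\im t_x>0$, where this representation is unavailable.

Two standard facts will be used repeatedly. If $f$ is holomorphic with $\im f\ge0$ on $|\zeta|<r$, then Carath\'eodory's inequalities give
\begin{equation}\label{Cara}
|f'(0)|\le\frac2r\im f(0),\qquad|f(\zeta)|\le3|f(0)|\quad\text{for }|\zeta|\le r/2.
\end{equation}
Next, let $f$ be holomorphic near $|\zeta|\le r$. Suppose that $|f|\le A_1$ on the circle $|\zeta|=r$, and that $|f|\le A_2$ on the third of this circle where $\im\zeta\le-r/2$. Since $\log|f|$ is subharmonic,
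\begin{equation}\label{Two}
|f(0)|\le A_1^{2/3}A_2^{1/3}.
\end{equation}

\subsection{\underline{A block seen from its boundary}}

Let $w$ be a positive integer, to be chosen below, and set
\[
\ell=2(d+1)w,\qquad\delta=\frac1{4(d+1)}.
\]
A block $B$ is a translate of $\{0,\dots,\ell-1\}^d$. Its boundary $\partial B$ consists of its sites with a neighbor outside $B$. Its core $B^\circ$ is the corresponding translate of $\{w,\dots,\ell-1-w\}^d$.

Let $\eta>0$ and $\im v_x\le0$, and put $\gamma_x=\eta-\im v_x$. Let $D$ be the restriction of $H-z$ to $B$, and let $S(v)$ be its Schur complement onto $\partial B$. Explicitly, each $a\in\ell^2(\partial B)$ has a unique extension $\psi_a$ to $B$ such that $D\psi_a$ vanishes off $\partial B$, and $S(v)a=D\psi_a$. Let $\psi^*_a$ be the extension defined by $D^*$, whose Schur complement is $S^*$. With $\Gamma=-\im S$, we have
\begin{equation}\label{Ward}
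\langle a|\Gamma|a\rangle=\sum_{x\in B}\gamma_x|\psi_a(x)|^2=\sum_{x\in B}\gamma_x|\psi_a^*(x)|^2.
\end{equation}
Hence $S(v)$ lies in the open set $\mathcal D$ of matrices on $\ell^2(\partial B)$ with negative definite imaginary part. A variation $\dot v$ of the potential produces the variation
\begin{equation}\label{Sdot}
\langle a'|\dot S|a\rangle=\sum_{x\in B}\dot v_x\,\overline{\psi^*_{a'}(x)}\,\psi_a(x).
\end{equation}
Indeed, $\langle a'|S|a\rangle=\langle\phi|D\psi_a\rangle$ for any fixed extension $\phi$ of $a'$. For $\phi=\psi^*_{a'}$, the term containing $\dot\psi_a$ drops out because $\dot\psi_a$ vanishes on $\partial B$.

We call $g$ \emph{admissible} if $g(v)=\Psi(S(v))$, where $\Psi$ is holomorphic on $\mathcal D$ and $\im\Psi\ge0$. The result of this section is the following.

\begin{proposition}\label{Block}
There exist $w$ and $\epsilon_0\in(0,1)$, depending only on $d$ and $W$, with the following property. For every admissible $g$, every $s\in[-1,1]^B$ and every $0\le\epsilon\le\epsilon_0$,
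\[
\im\E_t\,g\ge0\qquad\text{at}\qquad t=s+i\epsilon(\chi_{B^\circ}-\delta\chi_B).
\]
\end{proposition}

\subsection{\underline{Proof of Proposition~\ref{Block}}}

Fix $g$ and $s$, and write
\[
t(\alpha,\beta)=s+\alpha\chi_B+\beta\chi_{B^\circ},\qquad f(\alpha,\beta)=\E_{t(\alpha,\beta)}\,g.
\]
We first show that the core is almost invisible when the whole block absorbs.

\begin{lemma}\label{Core}
There are numbers $\vartheta_w$, depending only on $d$, $W$ and $w$ and tending to zero as $w\to\infty$, such that
\[
|\partial_\beta f(\alpha,0)|\le\vartheta_w\im f(\alpha,0)\qquad\text{for }|\alpha|\le\tfrac1{30},\quad\im\alpha\le-\tfrac1{60}.
\]
\end{lemma}

\begin{proof}
Put $t=t(\alpha,0)$, $v=\nu(\theta+t)$ and $u(\theta)=\im g(v)\ge0$. By Eq.~\eqref{Shift},
\[
\im f(\alpha,0)=\E[u],\qquad\partial_\beta f(\alpha,0)=\E\big[d\Psi(S)\dot S\big],
\]
where $\dot v_x=\chi_{B^\circ}(x)\,\nu'(\theta_x+t_x)$. Eq.~\eqref{Cosh} gives $|\nu'(\theta_x+t_x)|\le61\gamma_x$. It also gives
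\[
\gamma_x\ge\gamma_*:=\frac{W}{122\cosh^2(\Theta+2)}\qquad\text{if }|\theta_x|\le\Theta.
\]
Set $\rho=(1+\gamma_*/d)^{-1}$. Let $\mathcal E_w$ be the event of Lemma~\ref{Paths} for $\Lambda=B$. Define $\lambda(\theta)=1$ on $\mathcal E_w$ and $\lambda(\theta)=\rho^{\lfloor w/4\rfloor}$ otherwise.

Outside $\mathcal E_w$, every path from $B^\circ$ to $\partial B$ contains at least $w/2$ good bonds. We apply the Cauchy--Schwarz inequality to Eq.~\eqref{Sdot}, followed by Lemma~\ref{Flux} and Eq.~\eqref{Ward}. For all $\theta$, this yields
\[
|\langle a'|\dot S|a\rangle|\le61\lambda\,\|\Gamma^{1/2}a'\|\,\|\Gamma^{1/2}a\|.
\]
Therefore $S+\zeta\dot S\in\mathcal D$ for $|\zeta|<1/(61\lambda)$, and Eq.~\eqref{Cara} gives
\[
|d\Psi(S)\dot S|\le122\,\lambda\,u.
\]

For $e\in\{-1,0,1\}^B$, the function $\zeta\mapsto g(\nu(\theta+t+\zeta e))$ has non-negative imaginary part on the strip $|\im\zeta|<1/60$. By Eq.~\eqref{Cara}, the derivative of $u$ in the direction $e$ is at most $120u$. So Lemma~\ref{Paths} applies with $L=e^{120\Theta}$, and the statement follows with
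\[
\vartheta_w=122\big(\rho^{\lfloor w/4\rfloor}+2e^{120\Theta}\ell^d\,2^{-w}\big).\qedhere
\]
\end{proof}

We now fix $w$ so that $60\,\vartheta_w^{1/3}\le\delta/2$. Split the average as
\[
\E_t\,g=Q(t)+iP(t),\qquad Q(t)=\E_t[\re g],\quad P(t)=\E_t[\im g].
\]
Both $P$ and $Q$ are holomorphic, and they are real for real $t$. Put $U=P(s)\ge0$ and $U_1=26^{|B|}U$. Since $\im g\ge0$, Eq.~\eqref{pBound} gives
\begin{equation}\label{PBound}
|P(t)|\le U_1\qquad\text{for }\|t-s\|_\infty\le1.
\end{equation}
If in addition all $\im t_x\le0$, then $\im\E_t\,g\ge0$ by Eq.~\eqref{Shift}, and so $\im Q(t)\ge-U_1$. By reflection,
\begin{equation}\label{QBound}
\im Q(t)\le U_1\qquad\text{if }\|t-s\|_\infty\le1\text{ and all }\im t_x\ge0.
\end{equation}

Expand in homogeneous polynomials with real coefficients:
\[
q(\alpha,\beta):=Q(s)-Q\big(t(\alpha,\beta)\big)=\sum_{n\ge1}q_n(\alpha,\beta).
\]
We bound every $q_n$ in terms of the single number
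\[
m=q_1(1,0)+7U_1,
\]
with constants that do not depend on the size of the block. The argument adapts Rogosinski's estimate for typically real functions \cite{Rog}; see Ref.~\cite{Pascoe} for related bounds in several variables. For $\beta\in[-1,1]$ and $\phi\in[0,\pi]$, Eq.~\eqref{QBound} gives
\[
J(\phi):=\im q\big(\tfrac12e^{i\phi},\tfrac\beta2e^{i\phi}\big)=\sum_{n\ge1}2^{-n}q_n(1,\beta)\sin n\phi\ \ge\ -U_1.
\]
Thus $|J|\le J+2U_1$. Using $|\sin n\phi|\le n\sin\phi$, we find
\[
2^{-n}|q_n(1,\beta)|\le\frac{2n}\pi\int_0^\pi(J+2U_1)\sin\phi\,d\phi\le n\big(\tfrac12q_1(1,\beta)+3U_1\big).
\]
The last bracket is therefore non-negative. Its values at $\beta$ and $-\beta$ add up to $m-U_1$. Hence
\[
m\ge U_1,\qquad|q_n(1,\beta)|\le n2^nm\quad\text{for }\beta\in[-1,1].
\]
By Bernstein's inequality, a polynomial of degree at most $n$ that is bounded by one on $[-1,1]$ is bounded by $(1+\sqrt2)^n$ on the unit disc. The same bound then holds for its coefficients. Since $n(n+1)\le3^n$, we obtain for complex arguments
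\begin{equation}\label{qn}
|q_n(\alpha,\beta)|\le\big(15\max\{|\alpha|,|\beta|\}\big)^n\,m.
\end{equation}

On the bidisc $|\alpha|,|\beta|\le1/30$, Eqs.~\eqref{PBound} and \eqref{qn} give $|f-Q(s)|\le2m$. In particular, $\im f\le2m$ there, and $|\partial_\beta f(\alpha,0)|\le60m$ by Cauchy's estimate. Lemma~\ref{Core} improves the latter bound to $2m\vartheta_w$ when $\im\alpha\le-1/60$. Eq.~\eqref{Two} now gives
\begin{equation}\label{q01}
|q_1(0,1)|=|\re\partial_\beta f(0,0)|\le60\,\vartheta_w^{1/3}m\le\delta m/2.
\end{equation}

Finally, take $(\alpha,\beta)=(-i\delta\epsilon,i\epsilon)$ with $0\le\epsilon\le1/30$. Eq.~\eqref{PBound} and the Schwarz lemma give $\re P\ge U-2\epsilon U_1$. Eqs.~\eqref{qn} and \eqref{q01} give
\[
-\im q\ge\epsilon\delta(m-7U_1)-\epsilon\delta m/2-450\epsilon^2m.
\]
Since $7\delta\le1$, we conclude that
\[
\im f=\re P-\im q\ge(U-3\epsilon U_1)+\epsilon m\,(\delta/2-450\epsilon).
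\]
Both terms are non-negative for
\[
\epsilon\le\epsilon_0:=\min\big\{\tfrac13\,26^{-\ell^d},\ \delta/900\big\}.
\]
This proves Proposition~\ref{Block}.\qed

\section{Complex disorder: Second round}

We now deform the disorder on the whole shell
\[
\Sigma=\{x:M<|x|<N\}.
\]
Let $\E^\Sigma$ denote the ordinary average over the $v_x$ with $x\in\Sigma$. The result of this section is the following comparison between the lattice and the torus. In this section, all constants depend only on $d$ and $W$.

\begin{theorem}\label{Screen}
There exist $C,c>0$ such that, for all $z$ with $0<\eta\le1$ and for every configuration of the disorder outside $\Sigma$,
\[
\big\|\E^\Sigma\big[\chi_{\Lambda_M}G\chi_{\Lambda_M}-\chi_{\Lambda_M}\tilde G\chi_{\Lambda_M}\big]\big\|\le C\eta^{-2}e^{-cN}.
\]
\end{theorem}

\noindent{\bf Remark.} Without the average, the Combes--Thomas method gives an exponent proportional to $\eta N$. The point of the theorem is that $c$ does not depend on $\eta$.

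\subsection{\underline{Patching the blocks}}

By adjusting $C$, we may assume that $N$ is large, and in particular that $N\ge\max\{8\ell,40\}$. Fix $z$, the potential outside $\Sigma$, and a unit vector $a\in\ell^2(\Lambda_M)$. We regard
\[
g=\langle a|G|a\rangle,\qquad\tilde g=\langle a|\tilde G|a\rangle
\]
as functions of the potential on $\Sigma$. Define the depth of a site, the middle zone of the shell and a small parameter by
\[
r(x)=\min\{|x|-M,\,N-|x|\},\qquad Z=\{x\in\Sigma:r(x)\ge N/8\},\qquad\mu_0=2^{-N/(8\ell)}.
\]

\begin{proposition}\label{Patch}
There exists $\epsilon_1\in(0,1)$ such that, for $|\zeta|\le\epsilon_1/4$ and
\[
t(\zeta)=\zeta\chi_Z-i\epsilon_1\mu_0\,\chi_{\Sigma\setminus Z},
\]
both $\E_{t(\zeta)}\,g$ and $\E_{t(\zeta)}\,\tilde g$ have non-negative imaginary parts.
\end{proposition}

\begin{proof}
The argument is the same for $g$ and $\tilde g$.

For $j=0,\dots,d$, tile $\Z^d$ by the blocks
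\[
\{0,\dots,\ell-1\}^d+2wj(1,\dots,1)+\ell n,\qquad n\in\Z^d.
\]
The sets $\{-w,\dots,w-1\}+2wj$ partition the residues modulo $\ell$. Each coordinate of a site therefore excludes it from the cores of exactly one tiling. It follows that every site lies in a core of at least one of the $d+1$ tilings.

Set $\mu(x)=\min\{1,\mu_02^{r(x)/\ell}\}$. For a block $B\subset\Sigma$, put $\mu_B=\min_B\mu$, so that $\mu(x)/2\le\mu_B\le\mu(x)$ on $B$. Define
\[
y_j=\sum_B\mu_B(\chi_{B^\circ}-\delta\chi_B),\qquad Y=\sum_{j=0}^dy_j,
\]
where the first sum runs over the blocks of the $j$-th tiling that are contained in $\Sigma$. If $r(x)\ge\ell$, all $d+1$ blocks through $x$ lie in $\Sigma$, and
\[
Y(x)\ge\mu(x)/2-(d+1)\delta\mu(x)=\mu(x)/4.
\]
If $r(x)<\ell$, then $Y(x)\ge-\mu(x)/4\ge-\mu_0$. Thus $Y\ge1/4$ on $Z$ and $Y\ge-\mu_0$ on $\Sigma$. Consequently, the additional profile
\[
y_{d+1}:=\epsilon_1^{-1}\im t(\zeta)-Y
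\]
satisfies $-(d+2)\le y_{d+1}\le0$.

We claim that, for $j=0,\dots,d+1$,
\begin{equation}\label{Cross}
\im\E_{s+i\epsilon y_j}\,g\ge0\qquad\text{for }s\in[-1,1]^\Sigma,\quad0\le\epsilon\le\epsilon_0.
\end{equation}
For $j=d+1$ this follows from Eq.~\eqref{Shift}, since $(d+2)\epsilon_0<1$. For $j\le d$, let $B_1,\dots,B_n$ be the blocks entering $y_j$. The vector $a$ vanishes on them. Eliminating the sites of $B_i\setminus\partial B_i$ gives
\[
g=\big\langle a\big|\big(D_0+S_1\oplus\dots\oplus S_n\big)^{-1}\big|a\big\rangle.
\]
Here $S_i$ is the Schur complement of $B_i$. The operator $D_0$ contains the hoppings that are not internal to a block, and the terms $v_x-z$ at the sites outside the blocks. For arbitrary $S_i\in\mathcal D$, the operator in parentheses has strictly negative imaginary part. So the right side is holomorphic on $\mathcal D^n$, with non-negative imaginary part.

Hold $S_2,\dots,S_n$ fixed and average over $B_1$. By Proposition~\ref{Block}, with $\epsilon\mu_{B_1}$ in place of $\epsilon$, the result has non-negative imaginary part. It is holomorphic in $S_2,\dots,S_n$, because $S_1$ ranges over a compact subset of $\mathcal D$. We can thus average over the blocks one after another. The remaining sites of $\Sigma$ carry probability densities, and Eq.~\eqref{Cross} follows.

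It remains to add up the $d+2$ directions. We use an analytic disc, as in the local form of Bochner's tube theorem \cite{Komatsu}. Choose $d+2$ smooth non-negative functions on the unit circle, with mean one and disjoint supports. They are the imaginary parts of functions $\varphi_0,\dots,\varphi_{d+1}$ that are holomorphic in the disc, continuous on its closure, and satisfy $\varphi_j(0)=i$. Let $C_d\ge1$ bound their moduli, and set
\[
\epsilon_1=\frac{\epsilon_0}{(2d+4)C_d},\qquad\hat t(u)=\re t(\zeta)+\epsilon_1\sum_{j=0}^{d+1}\varphi_j(u)\,y_j.
\]
Then $\hat t(0)=t(\zeta)$ and $\|\hat t(u)\|_\infty\le\epsilon_0$ for $|u|\le1$. On the circle, at most one $\varphi_j(u)$ is non-real, so Eq.~\eqref{Cross} applies to $\hat t(u)$. The harmonic function $u\mapsto\im\E_{\hat t(u)}\,g$ is thus non-negative on the circle, and hence at $u=0$.
\end{proof}

\subsection{\underline{Comparative estimates}}

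\begin{proof}[Proof of Theorem~\ref{Screen}]
Let $\Delta(\zeta)=\E_{t(\zeta)}(g-\tilde g)$. By Eq.~\eqref{Shift}, the averages $\E_{t(0)}\,g$ and $\E_{t(0)}\,\tilde g$ are bounded by $1/\eta$. Proposition~\ref{Patch} and Eq.~\eqref{Cara} then give
\begin{equation}\label{Big}
|\Delta(\zeta)|\le6/\eta\qquad\text{for }|\zeta|\le\epsilon_1/8.
\end{equation}

Now let $|\zeta|=\epsilon_1/8$ and $\im\zeta\le-\epsilon_1/16$. By Eq.~\eqref{Shift}, $\Delta(\zeta)$ is the ordinary average of $g-\tilde g$ at the absorbing potential $\nu(\theta+t(\zeta))$. Declare good the sites of $Z$ with $|\theta_x|\le\Theta$. By Eq.~\eqref{Cosh}, they have
\[
\gamma_x\ge\gamma_*:=\frac{W\sin(\epsilon_1/8)}{4\cosh^2(\Theta+2)}.
\]
The zone $Z$ contains $\{5N/8\le|x|\le7N/8\}$. Every self-avoiding path from $\{|x|\ge N\}$ to $\Lambda_M$ therefore has $n=\lfloor N/5\rfloor$ consecutive bonds in $Z$. Let $\mathcal E_n$ be the event of Lemma~\ref{Paths} for $\Lambda=Z$.

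The vector $\psi=Ga$ satisfies $\sum_x\gamma_x|\psi(x)|^2=\im g\le1/\eta$, and $\gamma_x\ge\eta$ everywhere. Outside $\mathcal E_n$, Lemma~\ref{Flux} gives
\[
\|\chi_{\{|x|\ge N\}}\psi\|^2\le\eta^{-2}(1+\gamma_*/d)^{-\lfloor n/4\rfloor},
\]
and Eq.~\eqref{Geom} turns this into a bound on $|g-\tilde g|$. On $\mathcal E_n$ we use $|g-\tilde g|\le2/\eta$. By Lemma~\ref{Paths} with $u=1$, this event has probability at most $2|Z|2^{-n}$. Altogether, on the arc under consideration,
\begin{equation}\label{Small}
|\Delta(\zeta)|\le C\eta^{-2}e^{-c'N}
\end{equation}
for some $c'>0$. Eqs.~\eqref{Big}, \eqref{Small} and \eqref{Two} imply $|\Delta(0)|\le C\eta^{-2}e^{-c'N/3}$.

The deformation that remains at $\zeta=0$ is exponentially small. By Eq.~\eqref{pBound},
\[
\big|\Delta(0)-\E^\Sigma(g-\tilde g)\big|\le\frac2\eta\Big((1+27\mu_0)^{|\Sigma|}-1\Big)\le\frac C\eta\,N^d\,2^{-N/(8\ell)}.
\]
This bounds $|\E^\Sigma(g-\tilde g)|$ uniformly in the unit vector $a$. The norm of an operator is at most twice its numerical radius, so the theorem follows.
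\end{proof}

Since the bound is polynomial in $1/\eta$, we can take $\eta$ exponentially small. This gives access to discontinuous functions of the Hamiltonian.

\begin{corollary}\label{Step}
There exist $C,c_0>0$ with the following property. Let $\Phi:\R\to[0,1]$ be monotone. Let $a\in\ell^2(\Lambda_M)$, with $\|a\|\le1$, be a measurable function of the potential on $\Lambda_M$. Then
\[
\big|\E\langle a|\Phi(H)|0\rangle-\E\langle a|\Phi(\tilde H)|0\rangle\big|\le Ce^{-c_0N}.
\]
\end{corollary}

\begin{proof}
Set $\Phi$ to zero outside $[-R,R]$, where $R=2d+W/2+1$. This changes neither operator. The total variation of $\Phi$ is now at most $2$, so its Fourier transform is bounded by $2/|k|$. Let $\Phi_\eta$ be the convolution of $\Phi$ with the Poisson kernel. By Plancherel's identity,
\[
\|\Phi-\Phi_\eta\|_{L^2}^2\le\frac2\pi\int_\R\frac{(1-e^{-\eta|k|})^2}{k^2}\,dk\le C\eta.
\]
By Eq.~\eqref{Wegner}, replacing $\Phi$ by $\Phi_\eta$ changes each expectation by at most $C\sqrt\eta$. Furthermore,
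\[
\Phi_\eta(H)=\frac1\pi\int_{-R}^R\Phi(E)\,\im(H-E-i\eta)^{-1}\,dE,
\]
and similarly for $\tilde H$. Since $a$ does not depend on the potential on $\Sigma$, we can take $\E^\Sigma$ first and apply Theorem~\ref{Screen}. The total error is at most $C(\sqrt\eta+\eta^{-2}e^{-cN})$. The choice $\eta=e^{-2cN/5}$ gives the statement with $c_0=c/5$.
\end{proof}

\section{The Kubo formula on the discrete torus}

\subsection{\underline{Error bounds}}

Define $\kappa_0=2\sinh c_0$, with $c_0$ from Corollary~\ref{Step}. This constant is positive and depends only on $d$ and $W$.

\begin{theorem}\label{Main}
Let $d\ge1$, $W>0$, $0<\tau<\infty$ and $T_0\ge0$. Set
\[
\kappa=\min\big\{1/2\tau,\ \max\{\kappa_0,\pi T_0\}\big\}.
\]
For every $0<\xi<\sinh^{-1}(\kappa/2)$ there is a finite constant $C=C(d,W,\tau,T_0,\xi)$ such that
\[
|\sigma_{jk}-\tilde\sigma_{jk}(N)|\le Ce^{-\xi N/2}
\]
for all $N\ge2$, all $F$ satisfying the quantization condition, all $E_F\in\R$ and all $T\ge T_0$.
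\end{theorem}

The case $T_0=0$ is Eq.~\eqref{New}. The case $T_0=T$ contains Eq.~\eqref{Old}, with $2d$ improved to $2$.

For the proof, we localize the vectors in Eq.~\eqref{Vector}. Let $H^\circ$ be the restriction of $H$ to $\Lambda_M$, and let $b^\circ\in\ell^2(\Lambda_M)$ be defined by Eq.~\eqref{bDef} with $H^\circ$ in place of $H$. This vector depends only on the potential on $\Lambda_M$.

\begin{lemma}\label{bLoc}
Let $\xi>0$ and $4\sinh\xi<1/\tau$. Then, with $C=C(d,\tau,\xi)$ and for every real potential,
\[
\|X_kb\|+\|X_kb^\circ\|\le C,\qquad\|X_kb-X_kb^\circ\|+\|\tilde X_k\tilde b-X_kb^\circ\|\le CNe^{-\xi N/2}.
\]
\end{lemma}

\begin{proof}
Put $\|\phi\|_\xi=\sum_{i=1}^d\|e^{\xi|X_i|}\phi\|$. Let $A$ be one of $H$, $\tilde H$ and $H^\circ$, and let $A'$ be the corresponding operator $\partial_jH$, $\tilde\partial_j\tilde H$ or $\partial_jH^\circ$. The imaginary part of $e^{\xi|X_i|}Ae^{-\xi|X_i|}$ has at most two non-zero entries in each row and column, each of modulus at most $\sinh\xi$. Hence
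\begin{equation}\label{CTb}
\big\|\im\big(e^{\xi|X_i|}Ae^{-\xi|X_i|}\big)\big\|\le2\sinh\xi,\qquad\|e^{isA}\phi\|_\xi\le e^{2|s|\sinh\xi}\|\phi\|_\xi.
\end{equation}
Also $\|A'\phi\|_\xi\le2e^\xi\|\phi\|_\xi$. It follows that $\|b\|_\xi$, $\|\tilde b\|_\xi$ and $\|b^\circ\|_\xi$ are bounded, which proves the first estimate.

For $\phi\in\ell^2(\Lambda_M)$, the vectors $(A-H^\circ)\phi$ and $(A'-\partial_jH^\circ)\phi$ involve only the values of $\phi$ at $|x|=M$. Their norms are thus at most $Ce^{-\xi M}\|\phi\|_\xi$. We replace the three factors in Eq.~\eqref{bDef} one at a time, from right to left, and use Duhamel's formula for the exponentials:
\[
\big\|e^{isA}A'e^{-isA}|0\rangle-e^{isH^\circ}(\partial_jH^\circ)e^{-isH^\circ}|0\rangle\big\|\le C(1+s)\,e^{4s\sinh\xi}\,e^{-\xi M}.
\]
Integration against $e^{-s/\tau}$ gives $\|b-b^\circ\|+\|\tilde b-b^\circ\|\le Ce^{-\xi M}$. On $\Lambda_M$, the multipliers $X_k$ and $\tilde X_k$ coincide and are bounded by $M$. Outside $\Lambda_M$, both are bounded by $|x|$, and we use the bounds on $\|b\|_\xi$ and $\|\tilde b\|_\xi$.
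\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Lemma~\ref{bLoc} with a slightly larger $\xi$, so that the factor $N$ is absorbed. Since $0\le\Phi\le1$, Eq.~\eqref{Vector} gives
\begin{equation}\label{Reduced}
|\sigma_{jk}-\tilde\sigma_{jk}(N)|\le\big|\E\langle X_kb^\circ|\Phi(H)|0\rangle-\E\langle X_kb^\circ|\Phi(\tilde H)|0\rangle\big|+Ce^{-\xi N/2}.
\end{equation}

Suppose first that $\pi T_0\le\kappa_0$. Then $\xi<c_0$. The Fermi function is monotone for every $T\ge0$, and $\|X_kb^\circ\|\le C$. Corollary~\ref{Step} bounds the first term of Eq.~\eqref{Reduced} by $Ce^{-c_0N}$, as required.

Suppose now that $\pi T_0>\kappa_0$. Here we use a contour integral, as in Ref.~\cite{Prodan}. Choose $\kappa'$ with $2\sinh\xi<\kappa'<\pi T_0$, and consider the rectangle
\[
|\im z|\le\kappa',\qquad|\re z|\le2de^\xi+W/2+1.
\]
The function $\Phi$ is holomorphic and bounded on it, uniformly in $E_F$ and $T\ge T_0$. On its boundary, $\|\tilde G\|\le C$ and $\|G|0\rangle\|_\xi\le C$. The second bound follows from Eq.~\eqref{CTb} on the horizontal sides, and from the Neumann series on the vertical sides. Eq.~\eqref{Geom} and Cauchy's formula then bound the first term of Eq.~\eqref{Reduced} by $Ce^{-\xi N}$.
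\end{proof}

\noindent{\bf Remark.} The quantization of $F$ is needed only to define the torus formula. Sections~3--5 use neither covariance nor the values of the hopping phases, and they apply unchanged when $\tilde H$ is replaced by the restriction $H_N$ of $H$ to $\Lambda_N$. For an arbitrary real $F$, the quantity $i\,\E\langle X_kb^\circ|\Phi(H_N)|0\rangle$ therefore approximates $\sigma_{jk}$ with the error stated in Theorem~\ref{Main}.

\subsection{\underline{Fixed electron density and the role of disorder}}

As stressed in Ref.~\cite{Prodan}, Hall experiments control the electron density rather than the Fermi energy. The uniformity of our estimates allows us to compare the two systems at equal densities.

\begin{corollary}
Let $T\ge0$. Let $\Phi$ and $\tilde\Phi$ be Fermi functions at temperature $T$, with Fermi energies $E_F$ and $\tilde E_F$ such that $\mathcal T(\Phi(H))=\tilde{\mathcal T}(\tilde\Phi(\tilde H))$. For $\xi>0$ as in Eq.~\eqref{New},
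\[
|\sigma_{jk}(E_F)-\tilde\sigma_{jk}(N;\tilde E_F)|\le Ce^{-\xi N/2},
\]
where $C$ is independent of the temperature, the density and the magnetic field.
\end{corollary}

\begin{proof}
The function $f=\Phi-\tilde\Phi$ has constant sign and $|f|\le1$. By Corollary~\ref{Step} with $a=|0\rangle$,
\[
\E\,\|f(H)|0\rangle\|^2\le|\mathcal T(f(H))|=\big|\tilde{\mathcal T}(\tilde\Phi(\tilde H))-\mathcal T(\tilde\Phi(H))\big|\le Ce^{-c_0N}.
\]
Eq.~\eqref{Vector} then gives $|\sigma_{jk}(E_F)-\sigma_{jk}(\tilde E_F)|\le Ce^{-c_0N/2}$. It remains to apply Theorem~\ref{Main} at $\tilde E_F$.
\end{proof}

Finally, the assumption $W>0$ cannot be removed.

\begin{proposition}\label{Clean}
Let $W=0$, $F=0$ and $T=0$. There is $c=c(d)>0$ such that
\[
\sup_{E_F}|\sigma_{11}-\tilde\sigma_{11}(N)|\ge c\,\tau N^{-d}.
\]
\end{proposition}

\begin{proof}
Now $\partial_1H$ commutes with $H$. With $\varepsilon(k)=2\sum_i\cos k_i$, Eq.~\eqref{Vector} becomes
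\[
\sigma_{11}(E_F)=-2\tau\int_{\{\varepsilon(k)\le E_F\}}\cos k_1\,\frac{dk}{(2\pi)^d}=-\frac\tau d\int_{\{\varepsilon(k)\le E_F\}}\varepsilon(k)\,\frac{dk}{(2\pi)^d}.
\]
This function is continuous, vanishes at $E_F=-2d$ and is positive at $E_F=0$. On the other hand, $\tilde\sigma_{11}(N)$ changes only when $E_F$ crosses an eigenvalue of $\tilde H$, so it takes at most $n=(2N+1)^d+1$ values. Some point of the interval $[0,\sigma_{11}(0)]$ is at distance at least $\sigma_{11}(0)/2n$ from all of them.
\end{proof}

\section{Conclusions}

For the disordered lattice model of Ref.~\cite{Prodan}, the finite-volume Kubo formula converges exponentially fast, uniformly in the temperature, the Fermi energy and the magnetic field. The same is true at fixed electron density. The disorder supplies an energy scale $\kappa_0$ that replaces $\pi T$ at low temperature, in agreement with Dingle's picture, and no information on the spectral type is needed.

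Three limitations should be stated. The value of $\kappa_0$ produced by the proof is extremely small, and we do not obtain the order $W^2$ suggested by perturbation theory at weak disorder. The relaxation time must be finite. Lastly, as in Ref.~\cite{Prodan}, the estimates concern the disorder-averaged formula, so a computation with finitely many samples carries an additional statistical error.

\end{document}
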